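\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tPi}{\tilde\Pi}
\newcommand{\EE}{\mathscr E}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\artanh}{artanh}

\title{Exact Rosenthal-type bounds for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every real $p>2$, the supremum of $\E|\sum X_i|^p$ is found over independent zero-mean random variables with $\sum\E X_i^2=B$ and $\sum\E|X_i|^p=A$. It equals $A+B^{p/2}\E|Z|^p$ for $p\le4$, where $Z$ is standard normal, and it is the $p$th absolute moment of a rescaled centered Poisson variable for $p\ge4$. This settles the cases $3<p<4$ and $4<p<5$ left open by Pinelis. When an arbitrary fixed summand is added and $p\ge4$, two Poisson variables with jumps of opposite signs suffice. One does not suffice in general, which corrects the published statement for $p\ge5$. The main tools are a maximum principle for the first variation of the moment and a skewness inequality for the Poisson law.
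\end{abstract}

\section{Introduction, summary, and discussion}

Fix real numbers $p>2$, $A>0$ and $B>0$. Write $\mathscr X_{p;A,B}$ for the set of finite sequences $\mathbf X=(X_1,\dots,X_n)$, of any length, of independent zero-mean random variables (r.v.'s) with
\begin{equation}\label{constr}
\sum_i\E X_i^2=B,\qquad \sum_i\E|X_i|^p=A,
\end{equation}
and put $S_{\mathbf X}:=\sum_iX_i$. For $q\in(2,p]$ and a r.v.\ $X$, always assumed to satisfy $\E|X|^q<\infty$, let
\[
\EE_{p,q;A,B}(X):=\sup_{\mathbf X\in\mathscr X_{p;A,B}}\E|X+S_{\mathbf X}|^q,
\qquad \EE_{p;A,B}:=\EE_{p,p;A,B}(0).
\]
Here and below, the terms of a sum of r.v.'s are taken to be independent. Rosenthal's inequality \cite{Ros} says that
\begin{equation}\label{ros}
\EE_{p;A,B}\le C_p\max(A,B^{p/2})
\end{equation}
for some finite $C_p$.

Let $Z\sim N(0,1)$. For $\mu\ge0$, let $\Pi_\mu$ be Poisson with mean $\mu$, and let $\tPi_\mu:=\Pi_\mu-\mu$. Put $x\sg r:=|x|^r\operatorname{sign}x$. Define $c>0$ and $\lambda>0$ by
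\[
c^2\lambda=B,\qquad c^p\lambda=A.
\]
The main result is the following.

\begin{theorem}\label{main}
For all $A,B>0$,
\[
\EE_{p;A,B}=\begin{cases}
A+B^{p/2}\,\E|Z|^p&\text{if }2<p\le4,\\[2pt]
c^p\,\E|\tPi_\lambda|^p&\text{if }p\ge4.
\end{cases}
\]
In particular, the best constant in \eqref{ros} is $1+\E|Z|^p$ for $2<p\le4$ and $\E|\Pi_1-1|^p$ for $p\ge4$.
\end{theorem}

For symmetric summands, exact bounds are due to Utev \cite{Utev}, Figiel et al.\ \cite{FHJSZ} and Ibragimov and Sharakhmetov \cite{IS97}; see \cite{CET} for an extension to mixtures. Without symmetry, the even integers $p$ were treated by Bestsennaya and Utev \cite{BU}; see also \cite{IS01}.

The closest work is that of Pinelis \cite{Pin}. Building on Tyurin \cite{Tyu}, he proved \cite[Theorem~1.5]{Pin} that
\begin{equation}\label{gauss}
\EE_{p,p;A,B}(X)=A+\E|X+B^{1/2}Z|^p
\end{equation}
for $2<p\le3$ and every $X$. His main theorem \cite[Theorem~1.3]{Pin} asserts that
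\begin{equation}\label{pois}
\EE_{p,q;A,B}(X)=\max\big(\E|X+c\tPi_\lambda|^q,\ \E|X-c\tPi_\lambda|^q\big)
\end{equation}
for $p\ge q\ge5$ and $\E X=0$. He conjectured \eqref{gauss} for $3<p<4$ and \eqref{pois} for $4<p=q<5$. The threshold $5$ is where the fourth derivative of $|x|^q$ becomes convex. It also limits recent results on Rademacher sums with prescribed second and fourth moments \cite{GQ}.

Theorem~\ref{main} confirms both conjectures for $X=0$. For general $X$ both are false, and so is \eqref{pois} for $q\ge5$, $q\ne6$; see Proposition~\ref{sharp}. The following replacement needs no condition on $X$, not even $\E X=0$.

\begin{theorem}\label{two}
If $p\ge q\ge4$, then for every $X$
\[
\EE_{p,q;A,B}(X)=\sup\E|X+c_1\tPi_{\lambda_1}-c_2\tPi_{\lambda_2}|^q,
\]
the supremum being over all $c_1,c_2>0$ and $\lambda_1,\lambda_2\ge0$ with
$c_1^2\lambda_1+c_2^2\lambda_2=B$ and $c_1^p\lambda_1+c_2^p\lambda_2=A$.
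\end{theorem}

A two-Poisson formula of this kind appears in \cite[Corollary~1.7]{Pin}, where for $p=q\ge5$ it is deduced from \eqref{pois}. The next two theorems give explicit values.

\begin{theorem}\label{one}
Let $p\ge q\ge4$. Suppose that either $X=0$, or $q\ge5$ and
\begin{equation}\label{skewX}
\E(X+v)\sg{q-3}\ge\E(-X+v)\sg{q-3}\qquad\text{for all }v\in\R.
\end{equation}
Then $\EE_{p,q;A,B}(X)=\E|X+c\tPi_\lambda|^q$.
\end{theorem}

Condition \eqref{skewX} holds if $X$ is symmetric or nonnegative. If $q=6$ and $\E X=0$, it holds for $X$ or for $-X$, so that \eqref{pois} is true in that case.

\begin{theorem}\label{small}
If $3<p<4$ and $X$ is symmetric, then \eqref{gauss} holds.
\end{theorem}

No symmetry of the $X_i$'s is assumed here. The restrictions in Theorems~\ref{one} and~\ref{small} cannot be dropped.

\begin{proposition}\label{sharp}
Let $p\ge q$.
\begin{enumerate}
\item[(a)] If $q>4$ and $q\ne6$, then \eqref{pois} fails for some bounded zero-mean $X$ and all small enough $A=B$. For $q=8$ one may let $X$ take the values $-3,-1,2$ with probabilities $\frac3{60},\frac{35}{60},\frac{22}{60}$.
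\item[(b)] If $4<q<5$, then for all $A,B$ formula \eqref{pois} fails for some symmetric $X$.
\item[(c)] If $2<q<4$, then for all $A,B$ formula \eqref{pois} fails for $X=0$.
\item[(d)] If $3<p<4$ and $\E(X+B^{1/2}Z)\sg{p-3}\ne0$, then \eqref{gauss} fails for all small enough $A$. This occurs for some zero-mean $X$.
\end{enumerate}
\end{proposition}

The conflict between part (a) and \cite[Theorem~1.3]{Pin} comes from the proof of Proposition~2.11 there. That proof excludes two atoms of opposite signs by using perturbations $H+t\Delta_\tau$ with both signs of $t$. For $t<0$, however, this measure has negative mass at the newly introduced atoms. The step is used there for $X=0$ as well, so the range $p\ge5$ is proved anew below. None of the results quoted here from \cite{Pin} depends on that step.

The present paper does not determine $\EE_{p,q;A,B}(X)$ when $q<\min(p,4)$, or when $3<p=q<4$ and $X$ is not symmetric. Theorems~\ref{two} and~\ref{one} are proved in Section~\ref{sec2}, and the other statements in Section~\ref{sec3}.

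\section{Proof of Theorems \ref{two} and \ref{one}}\label{sec2}

Sections~\ref{dom} and~\ref{var} follow the framework of \cite{Utev,Pin}. The new arguments are in Section~\ref{props}.

\subsection{Reduction to infinitely divisible distributions}\label{dom}

For a finite nonnegative measure $H$ on $\R$ with compact support, let $Y_H$ be a r.v.\ with
\[
\E e^{itY_H}=\exp\int\frac{e^{itu}-1-itu}{u^2}\,H(\mathrm du),
\]
the integrand being $-t^2/2$ at $u=0$. Then $\E Y_H=0$, and for $j\ge2$ the $j$th cumulant of $Y_H$ is $\int u^{j-2}\dd H$. If $\delta_u$ is the unit mass at $u\ne0$, then $Y_{w\delta_u}$ is distributed as $u\tPi_{w/u^2}$. Put
\[
F(H):=\E|X+Y_H|^q.
\]
Let $\HH_M$ be the set of nonnegative measures $H$ on $[-M,M]$ with
\begin{equation}\label{Hconstr}
H(\R)\le B,\qquad\int|u|^{p-2}\dd H\le A.
\end{equation}
This set is convex and weakly compact, and $\E\cosh Y_H\le\exp(Be^M/2)$ on it. By uniform integrability, $\E g(X+Y_H+u)$ is jointly continuous in $(H,u)\in\HH_M\times\R$ whenever $g$ is continuous and $g(x)=O(1+|x|^q)$. In particular, $F$ attains its maximum on $\HH_M$.

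The following is a special case of \cite[Theorem~4]{Utev}; see \cite[Theorem~A]{Pin}.

\begin{thA}
Let $X_1,\dots,X_n$ be independent, bounded and zero-mean, and let $H(\mathrm du):=u^2\sum_i\P(X_i\in\mathrm du)$. Then $\E|x+\sum_iX_i|^q\le\E|x+Y_H|^q$ for all $x\in\R$ and $q\ge3$.
\end{thA}

\begin{lemma}\label{red}
\begin{enumerate}
\item[(i)] Replacing both signs $=$ in \eqref{constr} by $\le$ does not change $\EE_{p,q;A,B}(X)$.
\item[(ii)] If $H\in\HH_M$ has finite support not containing $0$, then $F(H)\le\EE_{p,q;A,B}(X)$.
\item[(iii)] If $q\ge3$, then $\EE_{p,q;A,B}(X)\le\sup_{M>c}\max_{\HH_M}F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\mathscr X_{p;A,B}$ is never empty: take $n\ge\lambda$ r.v.'s equal to each of $\pm c$ with probability $\lambda/(2n)$, and to $0$ otherwise. Now take a sequence satisfying the inequalities and multiply it by $t\in(0,1)$. Both inequalities become strict, so further zero-mean summands can be appended to obtain \eqref{constr}. By Jensen's inequality, appending them does not decrease the moment. Let $t\uparrow1$.

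(ii) Here $Y_H$ is a finite sum of r.v.'s $u\tPi_\mu$. Approximate each $\tPi_\mu$ in distribution by a sum of $n$ centered Bernoulli r.v.'s with parameter $\mu/n$. Their absolute moments of orders $2$ and $p$ are at most $\mu/n$. Apply (i) and Fatou's lemma.

(iii) For bounded $X_i$'s, condition on $X$ and use Theorem~A. In general, replace $X_i$ by its conditional expectations given increasing finite $\sigma$-algebras that generate $\sigma(X_i)$. These converge to $X_i$ in $L^p$, and their absolute moments of orders $2$ and $p$ do not exceed those of $X_i$.
\end{proof}

\subsection{The first variation}\label{var}

Let
\[
\phi_H(u):=q(q-1)\int_0^1(1-s)\,\E|X+Y_H+su|^{q-2}\dd s.
\]

\begin{thB}
Let $q>2$, let $H_0,H_1$ be finite nonnegative measures with compact supports, and let $H_t:=(1-t)H_0+tH_1$. Then
\begin{equation}\label{variation}
F(H_1)-F(H_0)=\int_0^1\mathrm dt\int\phi_{H_t}\dd(H_1-H_0).
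\end{equation}
\end{thB}

For constant $X$ this is the first identity of \cite[Lemma~2.5]{Pin}, integrated in $t$. The general case follows by conditioning on $X$ and Fubini's theorem.

\subsection{Main propositions}\label{props}

The first proposition describes the maximizers.

\begin{proposition}\label{atoms}
Let $p\ge q>4$ and $M>c$. Every maximizer $H$ of $F$ on $\HH_M$ has the form $w_1\delta_{c_1}+w_2\delta_{-c_2}$, with $c_1,c_2\in(0,M]$ and $w_1,w_2\ge0$. Moreover, it satisfies both conditions \eqref{Hconstr} with equality.
\end{proposition}

The second is a skewness property of the Poisson law. For $x>0$ and $u\in\R$, let
\[
\ell_x(u):=u\log\max(|u|/x,\,1).
\]

\begin{proposition}\label{skew}
One has $\E\ell_x(\tPi_\mu)\ge0$ for all $x>0$ and $\mu\ge0$.
\end{proposition}

It yields the case $4<q<5$ of the third proposition, by which negative jumps may be reflected.

\begin{proposition}\label{flip}
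Assume the hypotheses of Theorem~\ref{one}, with $q>4$. Let $U=c_1\tPi_{\lambda_1}$ and $V=c_2\tPi_{\lambda_2}$ be independent, where $c_1,c_2>0$ and $\lambda_1,\lambda_2\ge0$. Then
\[
\E|X+U-V|^q\le\E|X+U+V|^q.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{atoms}]
Put $W:=X+Y_H$, $\phi:=\phi_H$ and $r:=q-2>2$. Then $\phi\in C^2(\R)$. Also $\P(W\ne0)>0$, since the maximum of $F$ is positive.

By \eqref{variation} and continuity, the derivative of $F$ at $H$ in the direction $H'-H$ is $\int\phi\dd(H'-H)$. So $H$ maximizes the linear functional $H'\mapsto\int\phi\dd H'$ on $\HH_M$. The zero measure satisfies \eqref{Hconstr} strictly. Hence the Lagrange multiplier theorem gives $a,b\ge0$ such that
\begin{equation}\label{chi}
\chi(u):=a+b|u|^{p-2}-\phi(u)\ge0\ \text{ on }[-M,M],\qquad\chi=0\ \text{ on }\operatorname{supp}H,
\end{equation}
and a constraint whose multiplier is positive holds with equality.

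Since $p>4$, one has $\chi''(0)=-\phi''(0)$, and $\phi''(0)$ is a positive multiple of $\E|W|^{q-4}>0$. So $0$ is not a local minimum of $\chi$. Hence $\chi(0)>0$, which gives $0\notin\operatorname{supp}H$, $a>0$ and $H(\R)=B$. If $b=0$, then $\chi$ is strictly concave, so $H$ is carried by $\{-M,M\}$ and $\int|u|^{p-2}\dd H=BM^{p-2}>A$, which is impossible. Thus $b>0$, and both constraints are equalities.

It remains to count the zeros of $\chi$. Consider the operator
\[
(\LL g)(u):=u^2g''(u)-(r-1)ug'(u)+\frac{r-1}2\big(g(u)-g(-u)\big).
\]
Let $g(u)=|w+u|^r$, and put $y:=(w+u)^2$ and $z:=(w-u)^2$. Then
\begin{align*}
(\LL g)(u)&=-r(r-1)uw|w+u|^{r-2}+\frac{r-1}2\big(|w+u|^r-|w-u|^r\big)\\
&=-\frac{r-1}2\Big(z^{r/2}-y^{r/2}-\frac r2\,y^{r/2-1}(z-y)\Big).
\end{align*}
By the strict convexity of $y\mapsto y^{r/2}$, this is negative if $uw\ne0$, and it is zero otherwise. The operator $\LL$ commutes with the substitutions $u\mapsto su$. Averaging over $W$ and $s$ therefore gives $(\LL\phi)(u)<0$ for $u\ne0$. On the other hand, $\LL1=0$ and
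\[
\LL|u|^{p-2}=(p-2)(p-q)|u|^{p-2}\ge0.
\]
So $(\LL\chi)(u)>0$ for $u\ne0$. As $\chi(-u)\ge0$, it follows that
\begin{equation}\label{ode}
u^2\chi''(u)-(r-1)u\chi'(u)+\frac{r-1}2\chi(u)>0\qquad\text{for }0<|u|\le M.
\end{equation}

Suppose that $\chi(u_1)=\chi(u_2)=0$ with $0<u_1<u_2\le M$. The nonnegative function $\chi(u)/u$ attains its maximum over $[u_1,u_2]$ at some interior point $u$. There $u\chi'(u)=\chi(u)$ and $\chi''(u)\le0$. The left side of \eqref{ode} is then at most $-\frac{r-1}2\chi(u)\le0$, a contradiction. So $\chi$ has at most one zero in $(0,M]$. The same argument applies to $u\mapsto\chi(-u)$, and \eqref{chi} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{skew}]
By continuity in $\mu$, assume that $2\mu$ is not an integer. Let $\pi_i:=\P(\Pi_\mu=i)$ for $i\in\mathbb Z$. The identity $(i-\mu)\pi_i=\mu(\pi_{i-1}-\pi_i)$ gives
\[
\E\ell_x(\tPi_\mu)=\int_x^\infty\E\big[\tPi_\mu;\,|\tPi_\mu|>s\big]\frac{\mathrm ds}s=\mu N(x),
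\qquad
N(x):=\int_x^\infty\big(\pi_{\lfloor\mu+s\rfloor}-\pi_{\lfloor\mu-s\rfloor}\big)\frac{\mathrm ds}s.
\]

\emph{Step 1: reduction to the atoms.}
The positive atoms of $\tPi_\mu$ are $x_j:=\lceil\mu\rceil-\mu+j$, $j\ge0$. Outside a discrete set, $xN'(x)=\pi_{\lfloor\mu-x\rfloor}-\pi_{\lfloor\mu+x\rfloor}$. Also, $\pi_i$ is nondecreasing in $i\le\mu$. Hence $N$ is nonincreasing on $(0,x_0]$ and is a concave function of $\log x$ on each $[x_j,x_{j+1}]$. So it suffices to prove that $N(x_j)\ge0$ for all $j$.

Put
\[
n_j:=\lceil2x_j\rceil=n_0+2j,\qquad d:=n_j-2x_j,\qquad Q_j:=\pi_{\mu+x_j-n_j},\qquad I_j:=N(x_j)-N(x_{j+1}).
\]
Here $n_0\in\{1,2\}$, and $d\in(0,1)$ does not depend on $j$. The index $\mu+x_j-n_j=\mu-(n_j+d)/2$ is an integer that drops by $1$ when $j$ grows by $1$. Therefore
\begin{equation}\label{Q}
Q_j-Q_{j+1}=\frac{n_j+d}{2\mu}\,Q_j\ge0,
\end{equation}
and $Q_j=0$ for large $j$.

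\emph{Step 2: one interval.}
We show that, with $n=n_j$,
\begin{equation}\label{cell}
\mu I_j\ge\gamma_n(Q_j-Q_{j+1})-\varepsilon_nQ_j,
\end{equation}
where
\[
\gamma_n:=\frac{n(n^2-1)}{10(n+\frac12)^2},\qquad
\varepsilon_n:=(1-d)\Big(n\artanh\frac dn-d\Big).
\]
Let $k:=\mu+x_j$, an integer. Splitting $[x_j,x_{j+1}]$ at $x_j+d$ gives
\begin{equation}\label{I}
I_j=(\pi_k-Q_j)L_1+(\pi_k-Q_{j+1})L_2,
\end{equation}
where
\[
L_1:=\log\frac{n+d}{n-d}=2\artanh\frac dn,\qquad L_2:=\log\frac{n+2-d}{n+d}.
\]
Since $\artanh t\ge t$ on $[0,1)$,
\begin{equation}\label{logs}
L_2\ge\frac{2(1-d)}{n+1},\qquad L_1+L_2\ge\frac2{n+1-d}.
\end{equation}

If $Q_j=0$, then \eqref{cell} is obvious. Otherwise $k\ge n$, so that $x_j<\mu$, and
\[
\pi_k/Q_j=\prod_w(1+w/\mu)^{-1},
\]
where $w$ runs over the $n$ numbers $x_j,x_j-1,\dots,x_j-n+1$. These numbers lie in $(-\mu,\mu)$, their sum is $n(1-d)/2$, and the sum of their squares is at least $n(n^2-1)/12$. For $|y|<1$,
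\[
y-\log(1+y)=y^2\int_0^1\frac{t\dd t}{1+ty}\ge(1-\log2)y^2\ge0.3\,y^2.
\]
Hence, with $\xi:=n(n^2-1)/(40\mu^2)$,
\[
\frac{\pi_k-Q_j}{Q_j}\ge\log\frac{\pi_k}{Q_j}\ge\xi-\frac{n(1-d)}{2\mu}.
\]
By \eqref{Q}, this also gives
\[
\frac{\pi_k-Q_{j+1}}{Q_j}\ge\xi+\frac{(n+1)d}{2\mu}.
\]
Insert these two bounds in \eqref{I}, and use \eqref{logs} and then \eqref{Q}:
\[
\mu I_j\ge\frac{2\mu\xi}{n+1-d}\,Q_j-\varepsilon_nQ_j
=\frac{n(n^2-1)(Q_j-Q_{j+1})}{10(n+d)(n+1-d)}-\varepsilon_nQ_j.
\]
Since $(n+d)(n+1-d)\le(n+\frac12)^2$, inequality \eqref{cell} follows.

\emph{Step 3: summation.}
The sequence $\gamma_n=\frac{n-1}{10}\big(1-(2n+1)^{-2}\big)$ increases, with $\gamma_1=0$, $\gamma_2=\frac{12}{125}$ and $\gamma_3=\frac{48}{245}$. Next,
\begin{equation}\label{eps}
\varepsilon_n=\sum_{i\ge1}\frac{(1-d)d^{2i+1}}{(2i+1)n^{2i}}\le\frac{(1-d)d^3}{3(n^2-d^2)}.
\end{equation}
As $(1-d)d^3\le\frac{27}{256}$, one has $\varepsilon_n+\varepsilon_{n+2}+\cdots\le\frac9{512(n-1)}$ for $n\ge2$. Summing \eqref{cell} over the indices $j,j+1,\dots$ now yields
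\begin{equation}\label{tail}
\mu N(x_j)\ge\Big(\gamma_{n_j}-\frac9{512(n_j-1)}\Big)Q_j\ge0\qquad\text{if }n_j\ge2.
\end{equation}

\emph{Step 4: the case $j=0$, $n_0=1$.}
Here $x_0=(1-d)/2$ and $\mu=m+(1+d)/2$, where $m:=\lfloor\mu\rfloor$. Also $Q_0=\pi_m$ and $Q_1=Q_0m/\mu$. By \eqref{cell},
\[
\mu N(x_0)\ge\mu N(x_1)-\varepsilon_1Q_0.
\]

Suppose that $m\ge1$. Then $Q_1\ge Q_0/2$, and \eqref{tail} gives $\mu N(x_1)\ge0.18\,Q_1\ge0.09\,Q_0$. Since $(1-d)d^i\le d^i\log(1/d)\le1/(ei)$, the series in \eqref{eps} gives
\[
\varepsilon_1\le\frac1e\sum_{i\ge1}\frac1{(2i+1)^2}=\frac{\pi^2/8-1}e<0.09.
\]
So $N(x_0)\ge0$.

Suppose that $m=0$. Then $Q_j=0$ and $I_j\ge0$ for all $j\ge1$. Hence
\[
\mu N(x_1)\ge\mu I_1=\mu\pi_2\log\frac{x_0+2}{x_0+1}\ge\frac{\mu^3}2\,Q_0\log\frac53\ge\frac{\mu^3}4\,Q_0.
\]
Also $d=2\mu-1\le\mu^2<1$, so \eqref{eps} gives $\varepsilon_1\le d^3/(6\mu)\le\mu^5/6<\mu^3/4$. Again $N(x_0)\ge0$.
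\end{proof}

\begin{proof}[Proof of Proposition \ref{flip}]
\emph{Case 1: $4<q<5$ and $X=0$.}
Let
\[
K(u,v):=\frac{q(q-1)}2\int_{-1}^1\!\int_{-1}^1|su+tv|^{q-2}\dd s\dd t,
\]
so that $uvK(u,v)=|u+v|^q-|u-v|^q$. The function $K$ is symmetric and is even in each variable. It is of class $C^2$ on $\R^2$ and of class $C^4$ on $(0,\infty)^2$. For $0<v<u$,
\[
K(u,v)=2\sum_{j\text{ odd}}\binom qj u^{q-j-1}v^{j-1}.
\]
All these binomial coefficients are positive: for odd $j\ge7$ the negative factors are $q-5,\dots,q-j+1$, and their number is even. Consequently
\[
\rho(u,v):=\frac{(u\partial_u)^2(v\partial_v)^2K(u,v)}{uv}
=2\sum_{j\text{ odd}}\binom qj(q-j-1)^2(j-1)^2u^{q-j-2}v^{j-2}\ge0
\]
for $0<v<u$. By symmetry and continuity, $\rho\ge0$ on all of $(0,\infty)^2$.

The function $uv\,\partial_u\partial_vK$ is continuous on $[0,\infty)^2$, vanishes on the axes, and has mixed derivative $\rho$ in the open quadrant. By monotone convergence it equals $\int_0^u\int_0^v\rho$. Divide by $uv$, integrate once more in each variable, and multiply by $uv$. This gives
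\[
uv\big[K(u,v)-K(u,0)-K(0,v)+K(0,0)\big]=\int_0^\infty\!\!\int_0^\infty\rho(x,y)\,\ell_x(u)\ell_y(v)\dd x\dd y,
\]
first for $u,v\ge0$ and then, by parity, for all real $u,v$. For fixed $u,v$ the integrand has constant sign, and the left side has polynomial growth. So we may substitute $(U,V)$, take expectations and use Fubini's theorem. Since $\E U=\E V=0$,
\[
\E|U+V|^q-\E|U-V|^q=\int_0^\infty\!\!\int_0^\infty\rho(x,y)\,\E\ell_x(U)\,\E\ell_y(V)\dd x\dd y.
\]
As $\ell_x(c_iu)=c_i\ell_{x/c_i}(u)$, this is nonnegative by Proposition~\ref{skew}.

\emph{Case 2: $q\ge5$ and \eqref{skewX} holds.} This includes $X=0$.
Let $g\in C^1(\R)$ have a convex derivative of polynomial growth. Then
\begin{equation}\label{3cx}
\E g(U)\ge\E g(-U),\qquad\E g(V)\ge\E g(-V).
\end{equation}
Indeed, let $U_t:=c_1(\tPi_t-\tPi_{\lambda_1-t})$ for $0\le t\le\lambda_1$. Termwise differentiation of the Poisson series gives
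\[
\frac{\mathrm d}{\mathrm dt}\E g(U_t)=\E\big[g(U_t+c_1)-g(U_t-c_1)-2c_1g'(U_t)\big],
\]
which is nonnegative by the convexity of $g'$. The proof for $V$ is the same.

The function $x\sg{q-3}$ has a convex derivative. So \eqref{3cx} and then \eqref{skewX} give, for every real $v$,
\[
\E(v+X+U)\sg{q-3}\ge\E(v+X-U)\sg{q-3}\ge\E(v-X-U)\sg{q-3}.
\]
Thus the odd function $g(v):=\E|v+X+U|^q-\E|v-X-U|^q$ satisfies $g'''\ge0$. By \eqref{3cx}, $\E g(V)\ge0$, which is the assertion.
\end{proof}

\subsection{Conclusion of the proof of Theorems \ref{two} and \ref{one}}

First let $q=4$. Then
\[
F(H)=\E X^4+6H(\R)\,\E X^2+3H(\R)^2+4\,\E X\int u\dd H+\int u^2\dd H.
\]
By H\"older's inequality, $\int|u|^j\dd H\le Bc^j$ for $j=1,2$ and $H\in\HH_M$. So, for $M>c$, the maximum of $F$ is attained at $B\delta_c$ if $\E X\ge0$, and at $B\delta_{-c}$ otherwise. Both theorems follow from Lemma~\ref{red}.

Now let $q>4$. Theorem~\ref{two} follows from Lemma~\ref{red} and Proposition~\ref{atoms}, with $\lambda_i=w_i/c_i^2$.

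To prove Theorem~\ref{one}, take $M>c$ and a maximizer $w_1\delta_{c_1}+w_2\delta_{-c_2}$ of $F$ on $\HH_M$, as in Proposition~\ref{atoms}. The measure $H^+:=w_1\delta_{c_1}+w_2\delta_{c_2}$ belongs to $\HH_M$, and by Proposition~\ref{flip} it is a maximizer too. Apply Proposition~\ref{atoms} to $H^+$. It shows that $H^+$ has only one atom and satisfies \eqref{Hconstr} with equalities, that is, $H^+=B\delta_c$. Hence $\max_{\HH_M}F=\E|X+c\tPi_\lambda|^q$ for every $M>c$, and Lemma~\ref{red} completes the proof. \qed

\section{Other proofs}\label{sec3}

We use the classical representation (see, for example, \cite{Haa})
\begin{equation}\label{fourier}
|x|^q=k_q\int_0^\infty\Big(\cos tx-1+\frac{t^2x^2}2\Big)\frac{\mathrm dt}{t^{q+1}},\qquad2<q<4,
\end{equation}
where $k_q>0$ depends only on $q$. It follows by scaling.

\begin{proof}[Proof of Theorem \ref{small}]
Let $q=p$, $H\in\HH_M$ and $B':=H(\R)$. For $t>0$, write the exponent in the definition of $\E e^{itY_H}$ as $-R-i\theta$, with $R\ge0$ and $\theta$ real. Put
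\[
D:=\frac{B't^2}2-R=\int\frac{\cos tu-1+t^2u^2/2}{u^2}\,H(\mathrm du)\ge0.
\]
We claim that
\begin{equation}\label{cf}
\big|e^{-R}\cos\theta-e^{-R-D}\big|\le D.
\end{equation}
This is trivial if $D>2$, so let $D\le2$. The difference is at most $e^{-R}(1-e^{-D})\le D$. For the other direction, the inequality $|e^{ix}-1-ix|\le x^2/2$ gives $R^2+\theta^2\le(R+D)^2$. Hence
\[
e^{-R-D}-e^{-R}\cos\theta\le e^{-R}\theta^2/2\le e^{-R}(R+D/2)D\le e^{-R}(R+1)D\le D.
\]

The r.v.'s $X+Y_H$ and $X+\sqrt{B'}Z$ have equal second moments, and $\E e^{itX}$ is real. So \eqref{fourier} and \eqref{cf} give
\begin{align*}
F(H)-\E|X+\sqrt{B'}Z|^p&=k_p\int_0^\infty\E e^{itX}\,\big(e^{-R}\cos\theta-e^{-R-D}\big)\frac{\mathrm dt}{t^{p+1}}\\
&\le k_p\int_0^\infty D\,\frac{\mathrm dt}{t^{p+1}}=\int|u|^{p-2}\dd H\le A.
\end{align*}
By Jensen's inequality, $B'$ may be replaced by $B$ in the resulting bound on $F(H)$. Lemma~\ref{red}(iii) then gives the upper bound in \eqref{gauss}.

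For the lower bound, fix $A_0\in(0,A)$ and $B_0\in(0,B)$. Let $T_n$ be the sum of $n$ symmetric r.v.'s with values $\pm\sqrt{B_0/n}$. Let $\eta_L$ equal each of $\pm L$ with probability $A_0/(2L^p)$, and $0$ otherwise. For large $n$ and $L$, Lemma~\ref{red}(i) gives $\EE_{p,p;A,B}(X)\ge\E|X+T_n+\eta_L|^p$. As $L\to\infty$, the right side tends to $A_0+\E|X+T_n|^p$. Let $n\to\infty$, using the central limit theorem and Fatou's lemma, and then let $A_0\uparrow A$ and $B_0\uparrow B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=0$ and $q=p$. Use \cite[Theorem~1.5]{Pin}, stated in \eqref{gauss}, for $2<p\le3$; Theorem~\ref{small} for $3<p<4$; and Theorem~\ref{one} for $p\ge4$. At $p=4$ both expressions equal $A+3B^2$. By homogeneity and Lemma~\ref{red}(i), the best constant in \eqref{ros} is $\EE_{p;1,1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
By Lemma~\ref{red}(ii), it suffices in each case to find a finitely supported $H$ on $\R\setminus\{0\}$ that satisfies \eqref{Hconstr} and for which $F(H)$ exceeds the value in question.

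(a) For the zero measure, Taylor's formula gives
\[
\phi_0(u)=\E\psi_X(u),\qquad\psi_x(u):=u^{-2}\big(|x+u|^q-|x|^q-qux\sg{q-1}\big).
\]
Let $\omega_x(u):=\frac12(\psi_x(u)-\psi_x(-u))$. This is odd in $x$, and for $x>u>0$
\[
\omega_x(u)=\sum_{j=3,5,\dots}\binom qjx^{q-j}u^{j-2}.
\]
As $x\to\infty$, the three odd functions
\[
x,\qquad\omega_x(1),\qquad\omega_x'(1)-\omega_x(1)
\]
are asymptotic to nonzero multiples of $x$, $x^{q-3}$ and $x^{q-5}$. The exponents are distinct, so the functions are linearly independent on $(0,\infty)$. Hence they have integrals $0,0,1$ with respect to some finitely supported signed measure on $(0,\infty)$. Replace each negative mass by the opposite mass at the reflected point, and normalize. This gives the law of a zero-mean $X$ for which the odd part $\omega:=\E\omega_X$ of $\phi_0$ satisfies
\[
\omega(1)=0,\qquad\omega'(1)>0.
\]
The r.v.\ specified for $q=8$ has these properties too. Indeed, it has $\E X=0$, $\E X^3=1$ and $\E X^5=-1$, so that $\omega(u)=56(u^3-u)$.

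Let $u_\pm:=(1\pm\tau)^{1/(p-2)}$ and $\nu:=\frac12(\delta_{u_+}+\delta_{-u_-})$. Then $\int|u|^{p-2}\dd\nu=1$, and for a small fixed $\tau>0$
\[
\int\phi_0\dd\nu=\phi_0(1)+\frac{\omega'(1)}{p-2}\,\tau+O(\tau^2)>\phi_0(1)=\phi_0(-1).
\]
Take $A=B$, so that $c=1$. By \eqref{variation}, as $B\downarrow0$,
\[
F(B\nu)=\E|X|^q+B\int\phi_0\dd\nu+o(B),\qquad F(B\delta_{\pm1})=\E|X|^q+B\phi_0(1)+o(B).
\]
So $F(B\nu)$ exceeds the right side of \eqref{pois} for all small $B$.

(b) Let $H^\circ:=\frac B2(\delta_c+\delta_{-c})$, and let $X=\pm L$ with equal probabilities. For fixed $H$, as $L\to\infty$,
\[
F(H)=\sum_{j=0,2,4,6}\binom qjL^{q-j}\,\E Y_H^j+O(L^{q-8}).
\]
The measures $H^\circ$ and $B\delta_{\pm c}$ give the same even cumulants, and their third cumulants are $0$ and $\pm Bc$. Therefore
\[
F(B\delta_{\pm c})-F(H^\circ)=10\binom q6B^2c^2L^{q-6}+O(L^{q-8}).
\]
This is negative for large $L$, since $\binom q6<0$.

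(c) The characteristic function of $Y_{H^\circ}$ is the modulus of that of $c\tPi_\lambda$. It exceeds the real part of the latter almost everywhere. By \eqref{fourier}, $\E|Y_{H^\circ}|^q>\E|c\tPi_\lambda|^q$.

(d) Let $q=p$ and $\beta:=\E(X+B^{1/2}Z)\sg{p-3}$. Replacing $X$ by $-X$ if necessary, assume $\beta>0$. Keep $B$ fixed and let $A\downarrow0$, so that $c\downarrow0$ and $A=Bc^{p-2}=o(c)$. By \eqref{variation} with $H_0=B\delta_0$ and $H_1=B\delta_c$,
\[
F(B\delta_c)-\E|X+B^{1/2}Z|^p=B\int_0^1\!\int_0^c\phi_{H_t}'(u)\dd u\dd t=\binom p3B\beta c+o(c).
\]
This eventually exceeds $A$. Finally, let $X$ be zero-mean with values $-1$ and $2$. Then $\E X\sg{p-3}=(2^{p-3}-2)/3\ne0$, so $\beta\ne0$ for small $B$.
\end{proof}

\end{document}
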